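\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Gr}{\textrm{\textbf{Gr}}}
\newcommand{\dist}{\mathrm{dist}}

\def\proof{\smallskip\noindent{\it Proof.} }
\newcommand{\qed}{\hspace{0.1in}\rule{1.5mm}{3.5mm}}

\title{On local limits that determine the local-global limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph sequence with a hyperfinite local limit also converges in the
local-global sense, by a theorem of Hatami, Lov\'asz and Szegedy and of Elek.
We show that this property does not characterize hyperfinite limits. One can
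attach short paths to an arbitrarily small fraction of the vertices of the
$3$-regular tree so that every graph sequence converging locally to the
resulting unimodular random tree converges locally-globally. More generally,
paths of bounded length can be attached to any non-amenable unimodular random
graph without leaves so that all graphings representing the result are
local-global equivalent.
\end{abstract}

\section{Introduction}
Fix $d\geq 3$ and write $\Gr_d$ for the compact space of isomorphism classes of
connected rooted graphs $(G,o)$ with degrees at most $d$. The ball of radius $r$
about a vertex $x$ is denoted by $B_r(x)$. A probability measure on $\Gr_d$ is
{\bf unimodular}, or involution-invariant, if it obeys the mass transport
principle
$$\bE\sum_{x}f(G,o,x)=\bE\sum_x f(G,x,o)$$
for all non-negative Borel functions $f$ of doubly rooted graphs \cite{AL}.
Finite graphs $H_n$ {\bf converge locally} to $\mu$ if the law of the component
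of a uniformly chosen root tends weakly to $\mu$ \cite{BS}. A {\bf graphing} is a
measure-preserving Borel graph of bounded degree on a standard probability space.
It {\bf represents} $\mu$ if the component of a random point has law $\mu$.

\noindent
Let $H$ be a finite graph or a graphing. Each Borel coloring of its vertices by
$[k]=\{1,\dots,k\}$ determines the law of the colored $r$-ball about a random
vertex. Let $Q_{r,k}(H)$ be the closure of the set of these laws. A sequence
$H_n$ {\bf converges locally-globally} if $Q_{r,k}(H_n)$ converges in the
Hausdorff metric for all $r$ and $k$ \cite{BR},\cite{HLS}. A graphing $\cG$ is
its limit if the limit sets are the $Q_{r,k}(\cG)$. Two graphings are {\bf
local-global equivalent} if all their sets $Q_{r,k}$ agree.

\noindent
Local-global convergence is strictly stronger than local convergence. For
instance, bipartite cubic graphs of growing girth and random cubic graphs both
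converge locally to the $3$-regular tree, while their independence ratios stay
apart \cite{Bol}. Call $\mu$ {\bf hyperfinite} if deleting an invariant random
edge set of arbitrarily small expected degree can leave only finite components.
Hatami, Lov\'asz and Szegedy \cite{HLS} and Elek \cite{Ele2} proved that local
convergence to a hyperfinite measure implies local-global convergence. This
raises the converse question: if the local limit determines the local-global
limit, must it be hyperfinite? We know of no earlier non-hyperfinite example. Our
first result gives one arbitrarily close to the $3$-regular tree.

\begin{theorem}\label{thm1}
For each $\epsilon>0$ there is a unimodular measure $\mu$ on $\Gr_4$ with the
following properties.
\begin{enumerate}
\item Almost every graph is the $3$-regular tree with pendant paths of length at
most $7$ attached to some of its vertices. The root lies on such a path with
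probability less than $\epsilon$. The measure $\mu$ is not hyperfinite.
\item There are sequences of finite graphs converging locally to $\mu$, and every
such sequence converges locally-globally.
\item All graphings representing $\mu$ are local-global equivalent, and each of
them is the local-global limit of each of these sequences.
\end{enumerate}
\end{theorem}

A {\bf $k$-coloring of $\mu$} is a unimodular measure on $k$-colored rooted graphs
that projects to $\mu$. A {\bf local rule} colors each vertex by a fixed function
of the isomorphism type of the ball of a fixed radius about it. We call $\mu$
{\bf rigid} if, for every $k$, each $k$-coloring of $\mu$ is a weak limit of
colorings given by local rules. A graph is {\bf non-amenable} if
$\inf_F|\partial F|/|F|>0$, where $F$ runs over the non-empty finite vertex sets
and $\partial F$ is the edge boundary. Theorem \ref{thm1} will be deduced from the
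following.

\begin{theorem}\label{thm2}
Let $\mu$ be a unimodular measure on $\Gr_d$ concentrated on non-amenable graphs
without leaves. Then one can attach pendant paths of length at most $4d^2+3$ to
the vertices, in an invariant random way, so that the resulting unimodular measure
$\mu^+$ on $\Gr_{d+1}$ is rigid. The measure $\mu^+$ is not hyperfinite, and all
graphings representing it are local-global equivalent.

If $\mu$ is concentrated on trees with all degrees at least $3$, then the paths
can be chosen of length at most $7$, and attached to a set of vertices of
arbitrarily small density.
\end{theorem}

The main step, Proposition \ref{hide}, shows that any invariant coloring of a
non-amenable graph can be stored, with small error, in a very sparse change of a
given labeling. It iterates the Ornstein--Weiss map \cite{OW} along a random
forest. Bowen \cite{Bow2} used that map to write actions of non-amenable groups as
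factors of actions of zero entropy. Finding a forest by randomization goes back to
Gaboriau and Lyons \cite{GL}, and a version with small entropy is in \cite{Bow3}.
For group actions, the analogue of rigidity is existential closedness, studied for
free groups in \cite{BHI}. Our Baire category argument is related to the
genericity theorem of \cite{GTW}. None of these results is used below. The finite
graphs in Theorem \ref{thm1} come from Elek's theorem on unimodular trees
\cite{Ele1}, which builds on \cite{Bow1}.

\section{Rigid measures}
For a finite set $\Sigma$, let $\Gr_d^\Sigma$ be the compact space of rooted
graphs whose vertices carry labels from $\Sigma$. Unimodularity, local rules and
rigidity are defined on it as before, and rules may now read the labels.

Let $m$ be a unimodular measure on $\Gr_d^\Sigma$ and let $K$ be a finite set.
Write $\cL(m,K)$ for the set of unimodular measures on $\Gr_d^{\Sigma\times K}$
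projecting to $m$. It is compact in the weak topology, and we fix a compatible
metric $\dist$ on it. A {\bf Borel rule} is a Borel map $\Phi:\Gr_d^\Sigma\to K$.
Giving each vertex $x$ the color $\Phi(G,x)$ yields an element $\Phi_*m$ of
$\cL(m,K)$. If $\Phi$ is local, then $\Phi_*m$ depends continuously on $m$.

We use two standard facts without further comment. Forgetting labels preserves
unimodularity. So does adding random labels whose conditional law depends
measurably and equivariantly on the labeled graph, and not on the root. We also
use the bound $|B_r(x)|\leq d^{r+1}$.

\begin{lemma}\label{close}
\begin{enumerate}
\item For every $\delta>0$ there is $\eta>0$ with the following property. If two
jointly unimodular $K$-labelings over $m$ differ at the root with probability less
than $\eta$, then their laws are at distance less than $\delta$ in $\cL(m,K)$.
\item For each Borel rule $\Phi$ and each $\eta>0$, some local rule agrees with
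$\Phi$ outside a set of $m$-measure less than $\eta$. Consequently $\Phi_*m$ is a
limit of colorings given by local rules.
\end{enumerate}
\end{lemma}
\proof
By mass transport, the expected number of vertices of $B_r(o)$ at which the two
labelings differ is at most $d^{r+1}\eta$. The laws of the $r$-balls generate the
weak topology, so the first claim follows. The second holds because the sets
determined by a ball of finite radius form an algebra that generates the Borel
sets. \qed

\begin{propo}\label{lg}
Let $\mu$ be a rigid measure on $\Gr_d$. Let $Q_{r,k}(\mu)$ be the set of laws of
the colored $r$-ball about the root under the elements of $\cL(\mu,[k])$. Then
\begin{itemize}
\item $Q_{r,k}(\cG)=Q_{r,k}(\mu)$ for every graphing $\cG$ representing $\mu$;
\item $Q_{r,k}(H_n)\to Q_{r,k}(\mu)$ for every sequence of finite graphs $H_n$
converging locally to $\mu$.
\end{itemize}
\end{propo}
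\proof
The set $Q_{r,k}(\mu)$ is compact. By rigidity, the laws produced by local rules
are dense in it. A Borel coloring of $\cG$ defines a $k$-coloring of $\mu$, and a
local rule defines a Borel coloring of $\cG$. This proves the first statement.

For the second, fix $\delta>0$. Choose finitely many local rules whose $r$-ball
laws are $\delta$-dense in $Q_{r,k}(\mu)$. When these rules are applied to $H_n$,
the $r$-ball laws converge to the corresponding laws on $\mu$. So for large $n$,
every point of $Q_{r,k}(\mu)$ is within $2\delta$ of $Q_{r,k}(H_n)$.

Conversely, any sequence of $k$-colorings of the graphs $H_n$ has a locally
convergent subsequence, and its limit belongs to $\cL(\mu,[k])$. Hence
$Q_{r,k}(H_n)$ lies in the $\delta$-neighborhood of $Q_{r,k}(\mu)$ for large $n$.
\qed

\section{Nets and addresses}
An {\bf $R$-net} in a graph is a vertex set $S$ whose points are at distance
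greater than $R$ from one another, such that every vertex is within distance $R$
of $S$. A {\bf distance-$2$ coloring} gives different colors to any two distinct
vertices at distance at most $2$.

\begin{defin}
A unimodular measure on $\Gr_d^\Sigma$ is {\bf navigable} if some Borel rule
$\lambda:\Gr_d^\Sigma\to[d^2+1]$ almost surely produces a distance-$2$ coloring.
\end{defin}

\begin{lemma}\label{nets}
Let $\mu$ be a unimodular measure on $\Gr_d$.
\begin{enumerate}
\item For each $R$ there is an invariant random $R$-net. It can be chosen
independently of any given labels, conditionally on the graph.
\item There is a navigable element of $\cL(\mu,[d^2+1])$.
\item If $\mu$ is concentrated on trees with all degrees at least $3$, then
independent Bernoulli labels with any parameter $0<p<1$ form a navigable element
of $\cL(\mu,\{0,1\})$.
\end{enumerate}
\end{lemma}
\proof
Suppose the vertices carry tags from a countable set, and distinct vertices within
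distance $R$ have distinct tags. Go through the tags in a fixed order, and add a
vertex to $S$ if no vertex added earlier is within distance $R$ of it. The result
is an $R$-net. If $R=2$, we may instead give each vertex the least color not yet
used within distance $2$. This is a distance-$2$ coloring with at most $d^2+1$
colors.

For the first two statements, give the vertices independent uniform infinite
binary sequences. Tag $x$ by the shortest prefix of its sequence that is not a
prefix of the sequence of any other vertex within distance $R$.

For the third, let $\sigma$ be the Bernoulli labeling and let $x\neq y$. If the
labeled trees rooted at $x$ and at $y$ are isomorphic, then $\sigma$ has the same
sum over $B_n(x)$ and $B_n(y)$, for every $n$. The set $B_n(x)\setminus B_n(y)$
has at least $2^n$ elements. Conditioning on the labels outside this set, we see
that the probability of equal sums tends to $0$. So, almost surely, distinct
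vertices give non-isomorphic rooted labeled trees.

Let $n(x)$ be the least $n$ for which the labeled ball $B_n(x)$ is not isomorphic
to $B_n(y)$ for any $y\neq x$ within distance $2$. Tag $x$ by $n(x)$ and the type
of $B_{n(x)}(x)$. These tags are given by a Borel function of the rooted labeled
tree, and hence so is the greedy coloring. \qed

\vskip0.2in
\noindent
In a graph with a distance-$2$ coloring, a walk is determined by its starting
point and the colors of the subsequent vertices. The {\bf address} of $y$ from $x$
is the lexicographically first color sequence of a geodesic from $x$ to $y$. It
determines $y$. Ordering the addresses from $x$ first by length and then
lexicographically defines the {\bf $x$-order} on the vertices. The balls about $x$
are initial segments of this order.

\section{Random forests}\label{forests}
For a graph $G$ with degrees at most $d$, let $P=P_G$ be the symmetric Markov
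operator on $\ell^2(V(G))$ given by $P(x,y)=1/d$ for adjacent $x,y$ and
$P(x,x)=1-\deg(x)/d$. If $G$ is non-amenable, then $\|P\|<1$ by Cheeger's
inequality \cite{Dod}. In this section $G$ is fixed and $\|P\|\leq\rho<1$. Since
$$1=\langle P^n1_{\{x\}},1_{B_n(x)}\rangle\leq\rho^n|B_n(x)|^{1/2},$$
we have
\begin{equation}\label{growth}
|B_n(x)|\geq\rho^{-2n}.
\end{equation}

Let $S$ be an $R$-net, and let $c:V(G)\to S$ move each vertex by at most $R$. For
each $s\in S$ and $i\in\{1,2\}$, run an independent $P$-walk of $L$ steps from
$s$. Let $f_i(s)$ be the image of its endpoint under $c$.

Form a multigraph on $S$ with one edge $e_i(s)$ joining $s$ to $f_i(s)$ for each
pair $(s,i)$. Call $s$ {\bf bad} if it lies on a cycle of this multigraph. Here
loops and pairs of parallel edges count as cycles. Call $s$ {\bf $t$-safe} if no
bad vertex can be reached from $s$ by at most $t$ applications of the maps $f_1$
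and $f_2$.

\begin{lemma}\label{safe}
Put $\kappa=4\rho^Ld^{(R+1)/2}$ and suppose that $\kappa\leq 1/2$. Then each
$s\in S$ is $t$-safe with probability at least $1-2^{t+2}\kappa$.
\end{lemma}
\proof
Let $M(s,s')=\bP(f_1(s)=s')$. This is a stochastic matrix on $S$. As an operator
it sends $g\in\ell^2(S)$ to the restriction of $P^L(g\circ c)$ to $S$. The fibers
of $c$ have at most $d^{R+1}$ points, so $\|M\|\leq\kappa/4$. Hence the matrix
$W=2(M+M^T)$ has norm at most $\kappa$.

A cycle of length $n$ through $s'$ is described by a sequence
$s'=u_0,u_1,\dots,u_n=s'$, together with a choice, for each step from $u_j$ to
$u_{j+1}$, of one of the edges $e_i(u_j)$ or $e_i(u_{j+1})$. The $n$ chosen edges
are distinct. So the presence of the cycle prescribes the values of $n$
independent variables $f_i(u)$. The sum of the resulting products of
probabilities, over all cycles through $s'$, is at most
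\begin{equation}\label{cycles}
\sum_{n\geq1}W^n(s',s')\leq\sum_{n\geq1}\kappa^n\leq2\kappa.
\end{equation}

Suppose that $s$ is not $t$-safe. Take a shortest sequence $s=s_0,\dots,s_j$ that
ends at a bad vertex and has $s_{a+1}\in\{f_1(s_a),f_2(s_a)\}$ for all $a<j$. Then
$j\leq t$, and the vertices $s_0,\dots,s_{j-1}$ are distinct and not bad. So the
$j$ edges of this path are distinct and lie on no cycle. The path and a cycle
through $s_j$ therefore prescribe disjoint sets of variables. By (\ref{cycles}),
the probability that such a configuration exists is at most
$$\sum_{j=0}^t\sum_{s'\in S}(2M)^j(s,s')\cdot2\kappa\leq2^{t+2}\kappa.$$
This proves the lemma. \qed

\vskip0.2in
\noindent
We now use the maps $f_i$ to compress $2^t$ bits per point of $S$ into one. Given
$E_0:S\to\F_2$, define $E_j:S\to\F_2^{2^j}$ recursively by
\begin{equation}\label{decode}
E_j(s)=\bigl(E_{j-1}(s)+E_{j-1}(f_1(s)),\;E_{j-1}(s)+E_{j-1}(f_2(s))\bigr).
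\end{equation}

\begin{lemma}\label{compress}
Given $f_1,f_2$ and a function $D:S\to\F_2^{2^t}$, there is a random function
$E_0:S\to\F_2$, whose law depends measurably and equivariantly on these data, such
that $E_t(s)=D(s)$ at every $t$-safe point $s$.
\end{lemma}
\proof
The edges $e_i(s)$ with $s$ not bad lie on no cycle, so they form a forest on $S$.
Put $D_t=D$. Suppose that $D_j:S\to\F_2^{2^j}$ is defined and $j\geq1$. Write
$D_j=(D_j^1,D_j^2)$, where the two halves take values in $\F_2^{2^{j-1}}$.
Consider the equations
$$D_{j-1}(s)+D_{j-1}(f_i(s))=D_j^i(s)\qquad(s\mbox{ not bad},\ i=1,2)$$
for an unknown $D_{j-1}:S\to\F_2^{2^{j-1}}$. There is one equation for each edge
of the forest. On each component, the value at one vertex can be prescribed freely
and determines all the others. So each component has a finite, non-empty set of
solutions. Choose one of them uniformly, independently for different components.
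This choice does not refer to a root.

After $t$ steps, put $E_0=D_0$. Induction on $j$ shows that $E_j(s)=D_j(s)$ whenever
$s$ is $j$-safe. Indeed, such an $s$ is not bad, and the points $s$, $f_1(s)$ and
$f_2(s)$ are $(j-1)$-safe. \qed

\section{Hiding a coloring}
Throughout this section and the next, $m$ is a navigable unimodular measure on
$\Gr_d^\Sigma$ concentrated on non-amenable graphs. Its labels are denoted by
$\sigma$. We put $A=\{0,1,2,3\}$.

\begin{propo}\label{hide}
Let $(G,o,\sigma,\xi,\chi)$ have its law in $\cL(m,A\times[k])$, and let
$0<\eta<1$. Then there are a further random labeling $\xi':V(G)\to A$, jointly
unimodular with the given ones, and a local rule $\Phi$ such that
$$\bP(\xi'(o)\neq\xi(o))<\eta\qquad\mbox{and}\qquad
\bP(\Phi(G,o,\sigma,\xi')\neq\chi(o))<\eta.$$
\end{propo}
\proof
By Lemma \ref{close} it is enough to find a Borel rule $\Phi$. Choose $0<\rho<1$
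with $\bP(\|P_G\|>\rho)<\eta/3$. This event does not depend on the position of the
root, and on it we put $\xi'=\xi$. From now on we condition on $\|P_G\|\leq\rho$.
It suffices to bound each of the two conditional probabilities by $2\eta/3$.
Addresses and orders refer to the distance-$2$ coloring computed from $\sigma$.

The balls of radius $\lfloor R/2\rfloor$ about the points of an $R$-net are
disjoint. By (\ref{growth}) and mass transport, every invariant $R$-net $S$
therefore satisfies
\begin{equation}\label{density}
\bP(o\in S)\leq\rho^{2\lfloor R/2\rfloor}.
\end{equation}

We fix the constants as follows. Identify $[k]$ with a subset of $\F_2^b$, where
$b\geq1$. Choose $N$ with $\rho^{2\lfloor N/2\rfloor}<\eta/3$, and a positive
integer $C$ with $\rho^Cd^2\leq1$. Put $q=\lceil\log_2(d^2+2)\rceil$. For a positive
integer $R$, set
$$L=CR,\qquad t=\lceil\log_2(bd^{R+1})\rceil,\qquad\ell=1+2q(L+R),$$
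and let $\kappa$ be as in Lemma \ref{safe}. Then
$$2^{t+2}\kappa\leq32\,b\,d^{3/2}(\rho^Cd^{3/2})^R,$$
which tends to $0$ as $R\to\infty$, while $\ell$ grows only linearly in $R$. So we
can choose $R$ such that
\begin{equation}\label{choice}
2^{t+2}\kappa<\frac{\eta}{3}\qquad\mbox{and}\qquad
(d^{2N+1}+\ell)\,\rho^{2\lfloor R/2\rfloor}<\frac{\eta}{3}.
\end{equation}

\vskip0.2in
\noindent
{\bf Step 1. Collecting the colors.}
Take an invariant $R$-net $S$, and let $c(x)$ be the first point of $S$ in the
$x$-order. For $s\in S$, list the vertices of $c^{-1}(s)$ in the $s$-order and
concatenate their colors under $\chi$. This gives at most $bd^{R+1}\leq2^t$ bits.
Padding with zeros, we obtain $D(s)\in\F_2^{2^t}$.

\vskip0.2in
\noindent
{\bf Step 2. Compressing them.}
Sample $f_1$ and $f_2$ as in Section \ref{forests}, with fresh randomness, and
then sample $E_0$ as in Lemma \ref{compress}. The point $c(o)$ was determined before
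$f_1$ and $f_2$ were sampled. So Lemma \ref{safe} and (\ref{choice}) give
\begin{equation}\label{correct}
\bP\bigl(E_t(c(o))\neq D(c(o))\bigr)<\eta/3.
\end{equation}
The points $f_i(s)$ are within distance $L+R$ of $s$. Their addresses from $s$,
padded with zeros to length $L+R$, take $q(L+R)$ bits each. Let $w(s)$ be the
binary word of length $\ell$ made of the bit $E_0(s)$ and these two addresses.

\vskip0.2in
\noindent
{\bf Step 3. Writing the words.}
For $s\in S$, let $Z(s)$ consist of $B_{2N}(s)$ and the next $\ell$ vertices in the
$s$-order. By (\ref{choice}) and (\ref{growth}),
$$|Z(s)|\leq d^{2N+1}+\ell\leq|B_{\lfloor R/2\rfloor}(s)|.$$
Both $Z(s)$ and the ball are initial segments of the $s$-order, so
$Z(s)\subseteq B_{\lfloor R/2\rfloor}(s)$. In particular the sets $Z(s)$ are
disjoint.

Take an invariant $N$-net $S_0$. Starting from $\xi$, first reset the label to $0$
on $S_0$. Then overwrite the labels on each $Z(s)$ by
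\begin{itemize}
\item $2$ at $s$,
\item $3$ on $B_N(s)\setminus\{s\}$,
\item $0$ on $B_{2N}(s)\setminus B_N(s)$,
\item the letters of $w(s)$ on the remaining $\ell$ vertices, in the $s$-order.
\end{itemize}
The result is $\xi'$. Every step was equivariant, so the joint law is unimodular.
By mass transport, (\ref{density}), (\ref{choice}) and the choice of $N$,
$$\bP(\xi'(o)\neq\xi(o))\leq\bP(o\in S_0)+(d^{2N+1}+\ell)\,\bP(o\in S)<2\eta/3.$$

\vskip0.2in
\noindent
{\bf Step 4. Reading them.}
We claim that
\begin{equation}\label{marker}
S=\{x:\ \xi'(x)=2\mbox{ and }\xi'=3\mbox{ on }B_N(x)\setminus\{x\}\}.
\end{equation}
The points of $S$ clearly belong to the right-hand side. Let $x\notin S$ and
$\xi'(x)=2$. Then $x$ lies in none of the sets $Z(s)$, so its distance from $S$
exceeds $2N$. Pick $y\in S_0$ within distance $N$ of $x$. The distance of $y$ from
$S$ exceeds $N$. Hence $y$ either kept the label $0$ or was overwritten by $0$ or
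$1$. So $y\neq x$ and $\xi'(y)\neq3$, which proves (\ref{marker}).

Thus $(G,\sigma,\xi')$ determines $S$. It then determines the map $c$ and the words
$w(s)$, hence $f_1$, $f_2$ and $E_0$, and finally $E_t$ by (\ref{decode}). Let
$\Phi(G,x,\sigma,\xi')$ be the block of $b$ bits of $E_t(c(x))$ that corresponds
to the position of $x$ in $c^{-1}(c(x))$. If the procedure does not make sense on
some input, or does not return an element of $[k]$, let $\Phi$ take the value $1$.
This is a Borel rule. By (\ref{correct}), it returns $\chi(o)$ at the root with
probability more than $1-\eta/3$. \qed

\section{Generic labelings}
\begin{propo}\label{generic}
The rigid measures form a dense $G_\delta$ subset of $\cL(m,A)$.
\end{propo}
\proof
Put $X=\cL(m,A)$. Fix $k$ and $\delta>0$. Put $Y=\cL(m,A\times[k])$, and let
$\pi:Y\to X$ be the map that forgets the coloring. Let $O(k,\delta)$ be the set of
those $\alpha\in X$ for which every $\nu\in\pi^{-1}(\alpha)$ satisfies
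$\dist(\nu,\Phi_*\alpha)<\delta$ for some local rule $\Phi$. The set of rigid
measures is $\bigcap_{k,n}O(k,1/n)$. By the Baire category theorem, it is enough to
show that $O(k,\delta)$ is open and dense.

The set
$$V=\{\nu\in Y:\ \dist(\nu,\Phi_*\pi(\nu))<\delta
\mbox{ for some local rule }\Phi\}$$
is open. The complement of $O(k,\delta)$ is $\pi(Y\setminus V)$, which is compact.
So $O(k,\delta)$ is open.

Suppose that some non-empty open set $U_0\subseteq X$ misses $O(k,\delta)$. We
construct non-empty open sets $U_0\supseteq U_1\supseteq\cdots$, measures
$\nu_j\in Y$ and local rules $\Phi_j$. Given $U_{j-1}$, pick $\alpha_j\in U_{j-1}$.
Since $\alpha_j\notin O(k,\delta)$, there is $\nu_j\in\pi^{-1}(\alpha_j)$ with
\begin{equation}\label{far}
\dist(\nu_j,\Phi_*\alpha_j)\geq\delta\qquad\mbox{for every local rule }\Phi.
\end{equation}
Apply Proposition \ref{hide} to $\nu_j$. Let $\Phi_j$ be the rule it gives, and let
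$\alpha'$ be the law of $(G,o,\sigma,\xi')$. If $\eta$ is small enough, then Lemma
\ref{close} shows that $\alpha'\in U_{j-1}$ and
$\dist(\nu_j,(\Phi_j)_*\alpha')<\delta/2$. Hence the open set
$$U_j=\{\alpha\in U_{j-1}:\ \dist(\nu_j,(\Phi_j)_*\alpha)<\delta/2\}$$
is non-empty, and the construction continues.

If $i<j$, then $\alpha_j\in U_i$, so $\dist(\nu_i,(\Phi_i)_*\alpha_j)<\delta/2$.
Together with (\ref{far}) this gives $\dist(\nu_i,\nu_j)>\delta/2$. The compact
space $Y$ contains no such infinite sequence, so $O(k,\delta)$ is dense. \qed

\section{The proof of Theorems \ref{thm1} and \ref{thm2}}
We begin with Theorem \ref{thm2}.

\vskip0.2in
\noindent
{\bf Step 1. The construction.}
By Lemma \ref{nets}, there is a navigable $m\in\cL(\mu,\Sigma)$ with
$|\Sigma|=d^2+1$. By Proposition \ref{generic}, there is a rigid
$\alpha\in\cL(m,A)$. Number the elements of $\Sigma\times A$ from $0$ to
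$J=4d^2+3$, and let $h(x)$ be the number of the label of $x$.

If $\mu$ is concentrated on trees with all degrees at least $3$, we take instead
$\Sigma=\{0,1\}$, with Bernoulli labels of a small parameter $p$. Then $J=7$, and
we give the label $(0,0)$ the number $0$. The condition $\bP(\xi(o)\neq0)<p$
defines an open subset of $\cL(m,A)$, which contains the constant labeling $0$. So
we may choose the rigid measure $\alpha$ in this subset. Then $\bP(h(o)>0)<2p$.

Let $G^+$ be obtained from $G$ by attaching a pendant path with $h(x)$ new vertices
at each vertex $x$. Let $\Pi(x)$ consist of $x$ and these new vertices. Define
$\mu^+$ by
\begin{equation}\label{plus}
\int f\,d\mu^+=\frac{\bE_\alpha\sum_{y\in\Pi(o)}f(G^+,y)}{\bE_\alpha[1+h(o)]}.
\end{equation}
This measure is unimodular. Indeed, given a transport on $G^+$, apply the mass
transport principle on $G$ to the total mass sent from $\Pi(x)$ to $\Pi(x')$.

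\vskip0.2in
\noindent
{\bf Step 2. The measure $\mu^+$ is rigid.}
Since $G$ has no leaves, it is the largest subgraph of $G^+$ with all degrees at
least $2$. So $G$, the function $h$ and the position of each vertex on its path can
be recovered from $G^+$ in a Borel way.

Fix $k$ and put $K=[k]^{J+1}$. A $K$-coloring of $G$ defines a $k$-coloring of
$G^+$: the vertices of $\Pi(x)$ receive, in order, the first $1+h(x)$ coordinates
of the color of $x$. Formula (\ref{plus}), applied to functions of colored graphs,
then defines a continuous map
$$\Theta:\cL(\alpha,K)\to\cL(\mu^+,[k]).$$

This map is onto. To see this, let $\nu\in\cL(\mu^+,[k])$, and condition it on the
root lying in $G$. Record at each $x\in V(G)$ the list of colors along $\Pi(x)$,
padded to length $J+1$ by the color $1$. The mass transport principle for $\nu$,
restricted to pairs of vertices of $G$, shows that this gives an element $\bar\nu$
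of $\cL(\alpha,K)$. Now let each $y\in\Pi(x)$ send the mass $f(G^+,y)$ to $x$. The
same principle gives $\Theta(\bar\nu)=\nu$.

Since $\alpha$ is rigid, $\bar\nu$ is a limit of measures $\Phi_*\alpha$ with
$\Phi$ local. So $\nu$ is a limit of the measures $\Theta(\Phi_*\alpha)$. Each of
these is given by a Borel rule on $G^+$, under which a vertex $y\in\Pi(x)$ takes the
appropriate coordinate of $\Phi(G,x,h)$. By Lemma \ref{close}, $\nu$ is a limit of
colorings given by local rules. Thus $\mu^+$ is rigid. By Proposition \ref{lg}, all
graphings representing it are local-global equivalent.

\vskip0.2in
\noindent
{\bf Step 3. The measure $\mu^+$ is not hyperfinite.}
The attached paths have bounded length, so $G^+$ is almost surely non-amenable. Let
$i(G^+)>0$ be its isoperimetric constant. Suppose that deleting an invariant random
edge set leaves only finite components, and let $F$ be the component of the root.
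Let each vertex spread the number of deleted edges at it evenly over its component.
By mass transport, the expected number of deleted edges at the root is at least
$$\bE\frac{|\partial F|}{|F|}\geq\bE\,i(G^+)>0.$$
This bound does not depend on the deleted set, so Theorem \ref{thm2} is proved. \qed

\vskip0.2in
\noindent
To prove Theorem \ref{thm1}, apply the above construction to the $3$-regular tree
with $p<\epsilon/16$. By (\ref{plus}), the root lies on an attached path with
probability at most $8\,\bP(h(o)>0)<\epsilon$. The resulting measure is rigid, is
not hyperfinite, and is concentrated on trees with degrees at most $4$.

Elek's theorem \cite[Theorem 1]{Ele1} states that every involution-invariant
probability measure on rooted trees with degrees at most $d$ is the local limit of
finite graphs with degrees at most $d$. This provides the sequences in the second
statement. The remaining assertions follow from Proposition \ref{lg}. \qed

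\vskip0.2in
\noindent
{\bf Remarks.} Let $H_n$ converge locally to the measure of Theorem \ref{thm1}. By
the proof of Proposition \ref{lg}, the statistics of every coloring of $H_n$ are
asymptotically matched by deterministic local rules. For example, for every
$\delta>0$, a deterministic algorithm of bounded radius finds an independent set
within $\delta|V(H_n)|$ of the optimum for all large $n$. One approximates an
optimal invariant independent set by a local rule, and discards both ends of each
violated edge. On random regular graphs of large degree, even randomized local
algorithms cannot do this \cite{GS}.

Giving all vertices the same fair random color is a $2$-coloring of any unimodular
measure. So the graphs $H_n$ have bisections with $o(|V(H_n)|)$ edges, and a rigid
measure is never a limit of expanders. Finally, for a general $\mu$ in Theorem
\ref{thm2} we do not claim that $\mu^+$ is a limit of finite graphs, and our results
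say nothing about measures concentrated on a single transitive graph.

\end{document}
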